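\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cyclic groups and $K(1)$-local $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhatt--Clausen--Mathew that
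$L_{K(1)}K(A)\simeq L_{K(1)}K(A[1/p])$ for every $E_1$-algebra $A$ over $\Z$.
The essential case $A=\Z/p^n$ is deduced from the congruence
$(x^p-1)^{p^{n-1}}\equiv (x-1)^{p^n}$ modulo $p^n$, which puts two filtrations
on one representation of a cyclic $p$-group. The proof uses no trace methods,
prismatic cohomology, or unstable chromatic homotopy theory.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $L_{K(1)}$ denote localization at the first Morava
$K$-theory for this prime. Thomason \cite{Tho85} showed that, under finiteness
hypotheses, the $K(1)$-local algebraic $K$-theory of a scheme over $\Z[1/p]$ is
governed by \'etale cohomology. This note concerns the following theorem,
according to which the locus $p=0$ contributes nothing further.

\begin{theorem}[{Bhatt--Clausen--Mathew \cite[Th.~1.1]{BCM}}]
\label{main}
For every $E_1$-algebra $A$ over $\Z$, and in particular for every associative
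ring, the natural map
\[ L_{K(1)}K(A)\longrightarrow L_{K(1)}K(A[1/p]) \]
is an equivalence.
\end{theorem}

\begin{example}[The rings $\Z/p^n$]
For $A=\Z/p^n$ the theorem says that $L_{K(1)}K(\Z/p^n)=0$. If $n=1$, this
can be read off from Quillen's computation \cite{Qui72}. The difficulty of the
theorem lies in the case $n\geq 2$, from which the general statement follows by
localization.
\end{example}

Several proofs of this vanishing are known. The one in \cite{BCM} passes to
$\mathcal{O}_{\mathbb{C}_p}/p^n$ by descent, applies the cyclotomic trace, and
computes with prismatic cohomology. Land--Mathew--Meier--Tamme \cite{LMMT} obtain
it as part of their purity theorem, using the Bousfield--Kuhn functor,
Bousfield's unstable localization theory, and the excision results of
\cite{LT}. Mathew \cite{Mat21} gives a proof through nilpotence estimates for the
Bott element in $\mathrm{TR}$, and Antieau--Krause--Nikolaus \cite[Sec.~6]{AKN}
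give one through the syntomic cohomology of $\Z/p^n$.

Our purpose is to give a proof which needs none of these tools, nor Quillen's
computation. It uses only two facts about $K(\Z/p^n)$: it is an $E_\infty$-ring,
and it satisfies the additivity theorem. The starting point is the identity
\begin{equation}\label{identity}
(x^p-1)^{p^{n-1}}=(x-1)^{p^n}\qquad\text{in }(\Z/p^n)[x].
\end{equation}
The quotient of $(\Z/p^n)[x]$ by this polynomial is a representation of a large
cyclic $p$-group $G$. By the left side of \eqref{identity}, it is built from
$p^{n-1}$ copies of the permutation representation on an orbit $T$ of size $p$. By
the right side, it is built from $p^n$ trivial representations. Thus
$p^{n-1}[T]=p^n$ in $K(\Z/p^n)^0(BG)$. In complex $K$-theory, however, $[T]$ is a
sum of $p$ linearly independent characters. Both descriptions apply to the
$p$-completion $E$ of $KU\otimes K(\Z/p^n)$, and together they force $p^{n-1}=0$
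in $\pi_0E$. A power operation then shows that $E=0$.

The closest earlier argument is that of Clausen--Mathew--Naumann--Noel
\cite[Th.~G]{CMNN}. They deduce chromatic vanishing for $K(R)$ from rational
induction relations among representations of $C_p^{\times r}$ over $R$, and so
reprove Mitchell's theorem \cite{Mit90}. We follow the same strategy. For
$R=\Z/p^n$ at height one, their criterion asks that $[R[C_p]]-p$ be torsion in
the Grothendieck group of representations of $C_p$ itself. What appears to be new
here is that this relation becomes elementary after inflation to a larger cyclic
group, and that the inflated relation suffices. The other steps are standard,
and we credit them where they are proved.

\subsection*{Conventions}
We write $K$ for nonconnective $K$-theory; connective $K$-theory has the same
$K(1)$-localization. Tensor products and endomorphism algebras are derived, and
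cohomology is unreduced. Since $K$ is lax symmetric monoidal \cite{BGT14}, the
spectrum $K(R)$ is an $E_\infty$-ring for every commutative ring $R$, and $K(A)$
is a $K(R)$-module for every $E_1$-algebra $A$ over $R$.

\section{Proof of Theorem~\ref{main}}

\subsection{A representation with two filtrations}

Let $R$ be a commutative ring, and let $\Proj(R)$ be the exact category of
finitely generated projective $R$-modules. By a \emph{representation} of a finite
group $G$ over $R$ we mean an object of $\Proj(R)$ with a $G$-action.

\begin{construction}[The class of a representation]
\label{repclass}
A representation $V$ determines a map
$BG\to\Proj(R)^{\simeq}\to\Omega^\infty K(R)$, and hence a class
$[V]\in K(R)^0(BG)$. The trivial representation $R$ has class $1$. For a short
exact sequence $0\to V'\to V\to V''\to 0$ of representations we have
\begin{equation}\label{additivity}
[V]=[V']+[V''].
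\end{equation}
To see this, let $\mathcal{E}$ be the exact category of short exact sequences in
$\Proj(R)$. Our sequence is an object of $\mathcal{E}$ with a $G$-action, so it
has a class in $K(\mathcal{E})^0(BG)$. The three evident functors
$\mathcal{E}\to\Proj(R)$ carry this class to $[V']$, $[V]$ and $[V'']$. The
additivity theorem (\cite[\S3]{Qui73}, \cite[Prop.~1.3.2, Th.~1.4.2]{Wal85})
states that, on $K$-theory spectra, the middle functor induces the sum of the
maps induced by the other two.
\end{construction}

\begin{proposition}
\label{relation}
Let $R=\Z/p^n$ with $n\geq 1$. Let $G$ be cyclic of order $p^{2n-1}$, and let $T$
be its quotient of order $p$, regarded as a $G$-set. Then
\[ p^{n-1}\,[R[T]]=p^n\qquad\text{in }K(R)^0(BG). \]
\end{proposition}

\begin{proof}
By the binomial theorem, $a\equiv b \pmod{p^i}$ implies
$a^p\equiv b^p\pmod{p^{i+1}}$ in any commutative ring, for $i\geq 1$. In a
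commutative $R$-algebra we therefore have
\begin{equation}\label{lift}
a\equiv b\pmod p\quad\Longrightarrow\quad a^{p^{n-1}}=b^{p^{n-1}}.
\end{equation}
Taking $a=x^p-1$ and $b=(x-1)^p$ in $R[x]$ gives \eqref{identity}. Put
\[ V=R[x]/\bigl((x^p-1)^{p^{n-1}}\bigr)=R[x]/\bigl((x-1)^{p^n}\bigr). \]
In the ring $V$ we have $x^{p^n}-1\equiv(x-1)^{p^n}=0 \pmod p$, so
$x^{p^{2n-1}}=1$ by \eqref{lift}. We may thus make $V$ a representation of $G$ by
letting a generator act as $x$.

If $h\in R[x]$ is monic, the ideals $(h^i)/(h^r)$ for $0\leq i\leq r$ filter
$R[x]/(h^r)$. They are finite free over $R$, and each of the $r$ successive
quotients is isomorphic to $R[x]/(h)$ as an $R[x]$-module. For $h=x^p-1$ this
quotient is $R[T]$, so \eqref{additivity} gives $[V]=p^{n-1}[R[T]]$. For $h=x-1$
it is the trivial representation, so \eqref{additivity} gives $[V]=p^n$.
\end{proof}

\begin{example}
Over $\Z/4$ we have $(x^2-1)^2=x^4+2x^2+1=(x-1)^4$. Here $V$ is a representation
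of $C_8$ of rank four. It is an extension of $(\Z/4)[C_2]$ by itself, and also an
iterated extension of four trivial representations.
\end{example}

\subsection{A vanishing criterion for $KU$-algebras}

Permutation representations have classes in the cohomology theory of any
$E_\infty$-ring. This will let us carry Proposition~\ref{relation} over to complex
$K$-theory.

\begin{construction}[The class of a finite $G$-set]
\label{setclass}
Let $\Fin$ be the groupoid of finite sets. Under disjoint union it is the free
$E_\infty$-monoid on a point, and under disjoint union and cartesian product it
is the initial $E_\infty$-semiring; see \cite{GGN}. For each $E_\infty$-ring $E$
there is thus a map
\[ \iota_E\colon\Fin\longrightarrow\Omega^\infty E, \]
natural in $E$, which respects both the additive and the multiplicative
$E_\infty$-structures. A finite $G$-set $X$ is a map $BG\to\Fin$, and composing
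with $\iota_E$ gives a class $[X]_E\in E^0(BG)$. This class is additive in $X$
and natural in $E$, and a point has class $1$.

By freeness, any additive $E_\infty$-map $\Fin\to\Omega^\infty E$ sending a point
to $1$ is homotopic to $\iota_E$. This applies to $S\mapsto R[S]$ for $E=K(R)$,
and to $S\mapsto\mathbb{C}[S]$ for $E=KU$. Hence $[X]_{K(R)}$ is the class
$[R[X]]$ of Construction~\ref{repclass}, while $[X]_{KU}$ is the class of the
vector bundle on $BG$ associated with $\mathbb{C}[X]$.
\end{construction}

For the rest of this subsection, $E$ is a $p$-complete $E_\infty$-algebra over
$KU$. The next lemma is Atiyah's calculation \cite{Ati61} for cyclic groups, with
coefficients in $E$. We recall the usual proof by the Gysin sequence,
cf.~\cite[Sec.~5]{HKR}.

\begin{lemma}
\label{atiyah}
Let $G$ be a cyclic $p$-group of order $q$, and let $t\in KU^0(BG)$ be the class
of a faithful one-dimensional representation. Then $E^0(BG)$ is a free
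$\pi_0E$-module with basis $1,t,\dots,t^{q-1}$.
\end{lemma}

\begin{proof}
These classes define a natural map $M^{\oplus q}\to M^{BG}$ for each $KU$-module
$M$. We show that it is an equivalence for $M=E$. Both sides are then
$p$-complete, so it is enough to treat $M=E/p$, whose homotopy groups are killed
by $p^2$.

The space $BG$ is the circle bundle of $L^{\otimes q}$, where $L$ is the
universal line bundle on $\mathbb{CP}^\infty$, and $L$ pulls back to $t$. With
$u=[L]-1$ we have $M^j(\mathbb{CP}^\infty)=(\pi_{-j}M)[[u]]$. By Bott periodicity,
the Gysin sequence takes the form
\[ \cdots\to(\pi_{-j}M)[[u]]\xrightarrow{\ f\ }(\pi_{-j}M)[[u]]\to M^j(BG)
\to\cdots,\qquad f=(1+u)^q-1. \]
For any abelian group $N$ killed by a power of $p$, the map
\[ N[[u]]\oplus\bigoplus_{0\leq i<q}Nu^i\longrightarrow N[[u]],\qquad
(g,r)\longmapsto fg+r \]
is bijective. Indeed, both sides are exact in $N$, so we may assume $pN=0$, and
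then $f$ acts as $u^q$. It follows that
$M^j(BG)=\bigoplus_{0\leq i<q}(\pi_{-j}M)(t-1)^i$. Since the elements $(t-1)^i$
and $t^i$ for $0\leq i<q$ differ by a unipotent integer matrix, the lemma follows.
\end{proof}

\begin{corollary}
\label{coefficient}
Let $G$ be a nontrivial cyclic $p$-group, and let $T$ be its quotient of order
$p$. If $a,b$ are integers with $a[T]_E=b$ in $E^0(BG)$, then $a=0$ in $\pi_0E$.
\end{corollary}

\begin{proof}
Decomposing $\mathbb{C}[T]$ into characters gives
$[T]_E=\sum_{i=0}^{p-1}t^{iq/p}$, in the notation of Lemma~\ref{atiyah}. Now
compare the coefficients of the basis element $t^{q/p}$.
\end{proof}

The following is a special case of May's nilpotence conjecture, proved in
\cite{MNN}. It reflects the fact that the power operation on a $K(1)$-local
$E_\infty$-ring \cite{Hop14} lowers the $p$-adic valuation of a nonzero multiple of
$p$ in $\Z$. In our setting the standard argument amounts to counting orbits.

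\begin{proposition}[Vanishing criterion]
\label{criterion}
If $p$ is nilpotent in $\pi_0E$, then $E=0$.
\end{proposition}

\begin{proof}
For an $E_\infty$-monoid $Y$, the diagonal and the multiplication give a natural
map $Y\times BC_p\to(Y^p)_{hC_p}\to Y$, and hence a natural operation
$P\colon\pi_0Y\to[BC_p,Y]$. For $Y=(\Fin,\times)$, this operation sends a set $S$
to the $C_p$-set $S^p$, with the action by cyclic permutation.

Let $m$ be the additive order of $1\in\pi_0E$, which is a power of $p$, and let
$S$ be a set with $m$ elements. Then $S$ and $\varnothing$ have the same image in
$\pi_0E$. By naturality of $P$ for the multiplicative map $\iota_E$, we get
$[S^p]_E=[\varnothing^p]_E=0$. The $C_p$-set $S^p$ consists of $m$ fixed points
and $(m^p-m)/p$ free orbits, so
\[ m+\frac{m^p-m}{p}\,[C_p]_E=0\qquad\text{in }E^0(BC_p). \]
By Corollary~\ref{coefficient}, the integer $(m^p-m)/p$ vanishes in $\pi_0E$, so
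it is divisible by $m$. This means that $p$ divides $m^{p-1}-1$. As $m$ is a power
of $p$, we must have $m=1$.
\end{proof}

\subsection{The case of $\Z/p^n$}

\begin{proposition}
\label{zpn}
The spectrum $K(\Z/p^n)$ is $K(1)$-acyclic for every $n\geq1$.
\end{proposition}

\begin{proof}
Let $E$ be the $p$-completion of $KU\otimes K(\Z/p^n)$. It receives
$E_\infty$-ring maps from both factors. With $G$ and $T$ as in
Proposition~\ref{relation}, that proposition and Construction~\ref{setclass} give
$p^{n-1}[T]_E=p^n$ in $E^0(BG)$. Hence $p^{n-1}=0$ in $\pi_0E$ by
Corollary~\ref{coefficient}, and $E=0$ by Proposition~\ref{criterion}. Therefore
$KU/p\otimes K(\Z/p^n)\simeq E/p$ vanishes. This suffices, because $K(1)$ is a
summand of $KU/p$.
\end{proof}

\subsection{Algebras and linear $\infty$-categories over $\Z$}

It remains to deduce the general case. We use a variant of the localization
argument of \cite[Sec.~2.4]{BCM}, which was also found by Land--Meier--Tamme.
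Working with a single generator reduces it to a computation of $\Ext$ groups.

Put $B=\End_{\Z}(\F_p)$ and $B_n=\End_{\Z/p^n}(\F_p)$ for $n\geq2$, so that $B_n$
is an $E_1$-algebra over $\Z/p^n$. Restriction of scalars gives a diagram
$B_2\to B_3\to\cdots\to B$ of $E_1$-algebras over $\Z$.

\begin{lemma}
\label{ext}
The map $\varinjlim_n B_n\to B$ is an equivalence.
\end{lemma}

\begin{proof}
We have $\pi_{-i}B_n=\Ext^i_{\Z/p^n}(\F_p,\F_p)$ and
$\pi_{-i}B=\Ext^i_{\Z}(\F_p,\F_p)$. Compute these with the free resolutions
\[ Q_n=\bigl(\cdots\xrightarrow{\,p\,}\Z/p^n\xrightarrow{p^{n-1}}\Z/p^n
\xrightarrow{\,p\,}\Z/p^n\bigr),\qquad Q=\bigl(\Z\xrightarrow{\,p\,}\Z\bigr), \]
whose differentials all vanish after applying $\Hom(-,\F_p)$. The identity of
$\F_p$ lifts to the chain map $Q\to Q_n$ given by reduction in degrees $0$ and
$1$. So $\pi_{-i}B_n\to\pi_{-i}B$ is an isomorphism for $i\leq1$. The identity also
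lifts to the chain map $Q_{n+1}\to Q_n$ given in degree $i$ by
$p^{\lfloor i/2\rfloor}$ times reduction. So $\pi_{-i}B_n\to\pi_{-i}B_{n+1}$ is
zero for $i\geq2$, and in these degrees $\pi_{-i}B=0$.
\end{proof}

We need three general facts. For an object $Y$ of an idempotent-complete stable
$\infty$-category, write $\langle Y\rangle$ for the thick subcategory that it
generates.
\begin{enumerate}
\item[(a)] There is an equivalence $\langle Y\rangle\simeq\Perf(\End(Y))$
\cite[Th.~7.1.2.1]{HA}.
\item[(b)] Let $\mathcal{D}$ be a compactly generated stable $\infty$-category,
and let $\mathcal{D}_0$ be the localizing subcategory generated by a compact
object $Y$. Then
$K(\langle Y\rangle)\to K(\mathcal{D}^\omega)\to
K((\mathcal{D}/\mathcal{D}_0)^\omega)$ is a fiber sequence, where $(-)^\omega$
denotes the compact objects (\cite[Th.~2.1]{Nee92}, \cite[Sec.~9]{BGT13}).
\item[(c)] $K$-theory commutes with filtered colimits of small stable
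$\infty$-categories, and hence of $E_1$-rings \cite[Sec.~9]{BGT13}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
The kernel of the localization $\Mod(A)\to\Mod(A[1/p])$ is generated by the
compact object $A/p=A\otimes_\Z\F_p$. Indeed, if $M$ lies in the kernel and the
mapping spectrum from $A/p$ to $M$ vanishes, then $p$ is invertible on $M$, and
$M=M[1/p]=0$. Since $\F_p$ is perfect over $\Z$, we have
$\End_A(A/p)\simeq A\otimes_\Z B$. Thus (a) and (b) give a fiber sequence
\[ K(A\otimes_\Z B)\longrightarrow K(A)\longrightarrow K(A[1/p]). \]
By Lemma~\ref{ext} and (c), the first term is
$\varinjlim_nK(A\otimes_\Z B_n)$. Each $A\otimes_\Z B_n$ is an $E_1$-algebra over
$\Z/p^n$. Its $K$-theory is therefore a module over $K(\Z/p^n)$, and is
$K(1)$-acyclic by Proposition~\ref{zpn}. Hence the colimit is $K(1)$-acyclic too.
\end{proof}

The categorical form of the theorem, \cite[Th.~2.16]{BCM}, follows at once.

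\begin{corollary}
For every small, idempotent-complete, $\Z$-linear stable $\infty$-category
$\mathcal{C}$, the map $L_{K(1)}K(\mathcal{C})\to L_{K(1)}K(\mathcal{C}[1/p])$ is
an equivalence. Here
$\mathcal{C}[1/p]=\mathcal{C}\otimes_{\Perf(\Z)}\Perf(\Z[1/p])$.
\end{corollary}

\begin{proof}
The $\infty$-category $\mathcal{C}$ is the filtered union of its subcategories
$\langle Y\rangle\simeq\Perf(\End(Y))$. Theorem~\ref{main} applies to each of
them, because $\End(Y)$ is an $E_1$-algebra over $\Z$. The functors $K$ and
$(-)[1/p]$ commute with filtered colimits, and a colimit of $K(1)$-equivalences
is a $K(1)$-equivalence.
\end{proof}

\subsection{Complements}

\begin{remark}
Proposition~\ref{relation} is an instance of Almkvist's principle \cite{Alm74}
that the class of an endomorphism in the Grothendieck group is controlled by its
characteristic polynomial. The ring $\Z/p^n$ enters twice. It makes the two
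polynomials in \eqref{identity} equal, and it forces the unipotent operator $x$
to have $p$-power order. The second point matters: the relation
$p^{n-1}[T]=p^n$ over $B\Z$ would give no information, since it already holds in
$KU^0(B\Z)=\Z$.
\end{remark}

\begin{remark}
In \cite{BCM}, Theorem~\ref{main} is an input to a comparison with $\mathrm{TC}$
and to a K\"unneth formula for the cyclotomic tower, and we have nothing to add
to those deductions. The other proofs cited in the introduction give information
that ours does not. The method of \cite{LMMT} covers all $K(1)$-acyclic ring
spectra and has analogs at every height, and the syntomic approach determines the
exact order of nilpotence of $v_1$ \cite{AKN,KS}.
\end{remark}

\begin{thebibliography}{CMNN24}

\bibitem[AKN24]{AKN}
B.~Antieau, A.~Krause, and T.~Nikolaus, \emph{On the $K$-theory of
$\mathbf{Z}/p^n$}, arXiv:2405.04329.

\bibitem[Alm74]{Alm74}
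G.~Almkvist, \emph{The Grothendieck ring of the category of endomorphisms},
J. Algebra \textbf{28} (1974), 375--388.

\bibitem[Ati61]{Ati61}
M.~F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math.
IH\'ES \textbf{9} (1961), 23--64.

\bibitem[BCM20]{BCM}
B.~Bhatt, D.~Clausen, and A.~Mathew, \emph{Remarks on $K(1)$-local $K$-theory},
Selecta Math. (N.S.) \textbf{26} (2020); arXiv:2001.11622.

\bibitem[BGT13]{BGT13}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal characterization of
higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem[BGT14]{BGT14}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{Uniqueness of the multiplicative
cyclotomic trace}, Adv. Math. \textbf{260} (2014), 191--232.

\bibitem[CMNN24]{CMNN}
D.~Clausen, A.~Mathew, N.~Naumann, and J.~Noel, \emph{Descent and vanishing in
chromatic algebraic $K$-theory via group actions}, Ann. Sci. \'Ec. Norm.
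Sup\'er. \textbf{57} (2024); arXiv:2011.08233.

\bibitem[GGN15]{GGN}
D.~Gepner, M.~Groth, and T.~Nikolaus, \emph{Universality of multiplicative
infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015),
3107--3153.

\bibitem[HKR00]{HKR}
M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel, \emph{Generalized group characters
and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13}
(2000), 553--594.

\bibitem[Hop14]{Hop14}
M.~J. Hopkins, \emph{$K(1)$-local $E_\infty$-ring spectra}, Topological modular
forms, Math. Surveys Monogr., vol.~201, Amer. Math. Soc., 2014, 287--302.

\bibitem[KS24]{KS}
A.~Krause and A.~Senger, \emph{Exact bounds for even vanishing of
$K_*(\mathbb{Z}/p^n)$}, arXiv:2409.20523.

\bibitem[LMMT24]{LMMT}
M.~Land, A.~Mathew, L.~Meier, and G.~Tamme, \emph{Purity in chromatically
localized algebraic $K$-theory}, J. Amer. Math. Soc. \textbf{37} (2024);
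arXiv:2001.10425.

\bibitem[LT19]{LT}
M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. (2)
\textbf{190} (2019), 877--930.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mat21]{Mat21}
A.~Mathew, \emph{On $K(1)$-local $\mathrm{TR}$}, Compos. Math. \textbf{157}
(2021); arXiv:2005.08744.

\bibitem[Mit90]{Mit90}
S.~A. Mitchell, \emph{The Morava $K$-theory of algebraic $K$-theory spectra},
$K$-Theory \textbf{3} (1990), 607--626.

\bibitem[MNN15]{MNN}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{On a nilpotence conjecture of
J.~P.~May}, J. Topol. \textbf{8} (2015), 917--932.

\bibitem[Nee92]{Nee92}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem of
Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and
Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{25} (1992), 547--566.

\bibitem[Qui72]{Qui72}
D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups
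over a finite field}, Ann. of Math. (2) \textbf{96} (1972), 552--586.

\bibitem[Qui73]{Qui73}
D.~Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math.,
vol.~341, Springer, 1973, 85--147.

\bibitem[Tho85]{Tho85}
R.~W. Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci.
\'Ec. Norm. Sup\'er. \textbf{18} (1985), 437--552.

\bibitem[Wal85]{Wal85}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math.,
vol.~1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
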